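\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\s}{\hfill\blacksquare}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Mor}{\operatorname{Mor}_n}
\newcommand{\Cok}{\operatorname{\mathbf{Cok}}}
\newcommand{\bKer}{\operatorname{\mathbf{Ker}}}
\newcommand{\Mimo}{\operatorname{\mathbf{Mimo}}}
\newcommand{\Mepi}{\operatorname{\mathbf{Mepi}}}
\newcommand{\Rot}{\operatorname{\mathbf{Rot}}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\omod}{A\mbox{-}\overline{\rm mod}}
\newcommand{\umod}{A\mbox{-}\underline{\rm mod}}

\begin{document}
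\title[Auslander-Reiten sequences in monomorphism categories]{A direct construction of Auslander-Reiten sequences in monomorphism categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Xiong, Zhang and Zhang that the monomorphism category $\cS_n(A)$ of an Artin algebra $A$ has Auslander-Reiten sequences, with translation $\Mimo\tau\Cok$. The existence and the formula are obtained together, by applying the Auslander-Reiten formula of $A$-mod to the standard resolution of a flag of submodules. No approximation theory is needed. For selfinjective $A$ we also derive the formulas for the powers of the translation and of the Serre functor, without the Octahedral Axiom.
\end{abstract}

\maketitle

\centerline{\bf Introduction}

\vskip10pt

We fix an integer $n\ge 2$ and an Artin algebra $A$, and write $\tau$ for the Auslander-Reiten translation of the category $A$-mod of finitely generated left modules. The objects of the monomorphism category $\cS=\cS_n(A)$ are the flags $X_1\supseteq\cdots\supseteq X_n$ in $A$-mod.

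The case $n=2$ contains G. Birkhoff's problem on subgroups of finite abelian groups \cite{B}. C. M. Ringel and M. Schmidmeier \cite{RS} found that $\cS_2(A)$ has Auslander-Reiten sequences, and that its translation is determined by $\tau$. B.-L. Xiong, P. Zhang and Y.-H. Zhang \cite[Theorem 2.4]{XZZ} proved the corresponding theorem for every $n$:
$$\tau_{\cS}X\cong\Mimo\tau\Cok X,\qquad \tau_{\cS}^-X\cong\bKer\Mepi\tau^-X\qquad (X\in\cS_n(A)).$$
Both proofs show that $\cS$ is functorially finite among the modules over a triangular matrix algebra, and appeal to M. Auslander and S. O. Smal\o\ \cite{AS} for existence. They then transfer Auslander-Reiten sequences from the matrix algebra to $\cS$, and identify the end terms by a calculation with projective presentations.

Later work has clarified these steps. N. Gao, J. K\"ulshammer, S. Kvamme and C. Psaroudakis derive the transfer from a theorem on adjoint functors \cite{GKKP1}, where they also announce a formula for species that we have not seen. They explain $\Mimo$ as the inverse of a full and dense functor \cite{GKKP2}. Kvamme \cite{Kv} has a short proof of functorial finiteness for algebras over a field. X.-H. Luo and S. Zhu \cite{LZ} prove the formula for $n=2$ over suitable exact categories. They establish existence first, treat some sporadic sequences separately, and transfer the others to a category of finitely presented functors. One can also reach $\tau_{\cS}$ through minimal approximations of translates over the matrix algebra, by the general theory in \cite{AS} and \cite{Kl}.

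\vskip10pt

Our purpose is to prove the theorem in full with no approximations, no transfer of sequences, and no distinction of cases. The point is that the standard resolution of $Y\in\cS$ gives a natural embedding
$$D\Hom(\overline Y,\ \tau\,\underline{\Cok X})\ \hookrightarrow\ \Ext^1(X,Y),$$
where the bars denote passage to the stable categories of $A$-mod. For $X$ indecomposable nonprojective and $Y=\Mimo\tau\Cok X$, the left side is the dual of a local ring, and any nonzero element of its socle is sent to an Auslander-Reiten sequence. Beyond elementary homological algebra and the Krull-Schmidt theorem, the proof quotes only the Auslander-Reiten duality of $A$-mod.

Several ingredients are borrowed. Lemma 1.2 is known (\cite{RS}, \cite[Lemma 1.6, Corollary 2.6]{XZZ}), and we prove it through fullness, as in \cite{GKKP2}. The standard resolution is classical for representations of quivers, and the use of a socle element goes back to M. Auslander and I. Reiten \cite{AR}. What we add is the embedding above, which we have not found in the literature, and the observation that it suffices.

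\vskip10pt

The paper is arranged as follows. Section 1 contains the definitions and two elementary lemmas, and Section 2 the embedding and the main theorem (Theorem 2.2). The remaining sections are applications to selfinjective algebras. Section 3 gives the formulas for the powers of $\tau_{\cS}$ in \cite[Theorems 3.4, 3.5]{XZZ}, and Section 4 the formula for the Serre functor in \cite[Theorem 4.3]{XZZ}. No result on monomorphism categories is used without proof.

\section{\bf Flags and their stable classes}

This section shows that a flag is determined, up to injective summands, by its image modulo injective modules.

\subsection{} For an additive category $\mathcal C$, let $\Mor(\mathcal C)$ be the category of chains
$$U=(U_n\xrightarrow{\phi_{n-1}}U_{n-1}\longrightarrow\cdots\xrightarrow{\ \phi_1\ }U_1)$$
in $\mathcal C$. The $U_i$ are the {\it branches} of $U$, and we put $U_{n+1}=0$. The category $\Mor(A)=\Mor(A\mbox{-mod})$ is abelian, and its indecomposable objects have local endomorphism rings. Let $\cS=\cS_n(A)$ and $\cF=\cF_n(A)$ be its full subcategories of chains of monomorphisms and of epimorphisms. Both are closed under extensions and direct summands, and $\cS$ is closed under subobjects. We regard them as exact categories, and objects of $\cS$ as flags of submodules.

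Let $D$ be the usual duality on finitely generated modules over the artinian base ring of $A$. Applying $D$ and reversing the order of the branches interchanges $\cF_n(A)$ and $\cS_n(A^{\rm op})$. Dual statements and definitions refer to this duality.

The functor $\Cok:\cS\to\cF$ is given by $(\Cok X)_i=X_1/X_{i+1}$, with the canonical projections. Its quasi-inverse $\bKer$ sends $C$ to the flag
$$C_n\supseteq\Ker(C_n\to C_1)\supseteq\cdots\supseteq\Ker(C_n\to C_{n-1}).$$
Both functors are exact, by the Snake Lemma.

For a module $M$ and $1\le i\le n$, let $\m_i(M)$ be the flag with $M$ in the branches $1,\dots,i$ and $0$ in the others. For $X\in\cS$ we have
\begin{equation}\tag{1.1}
\Hom(\m_i(M),X)=\Hom_A(M,X_i),\quad \Hom(X,\m_i(M))=\Hom_A(X_1/X_{i+1},M).
\end{equation}
The first equality holds for all $X\in\Mor(A)$. So the $\m_i(P)$ with $P$ projective are projective in $\Mor(A)$, and every chain is a quotient of a direct sum of these.

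\begin{lem}
$(i)$ An object of $\cS$ is injective in $\cS$ if and only if its branches are injective. It is then a direct sum of objects $\m_i(I)$ with $I$ injective.

$(ii)$ An object of $\cF$ is projective in $\cF$ if and only if its branches are projective. Hence $X$ is projective in $\cS$ if and only if $\Cok X$ has projective branches.
\end{lem}

\noindent{\bf Proof.} A flag of injective modules splits into objects $\m_i(I)$ with $I$ injective, and these are injective in $\cS$ by (1.1) and the exactness of $\Cok$. For any $Y\in\cS$, embed each $Y_1/Y_{i+1}$ into an injective module $I_i$. By (1.1) this gives a morphism $Y\to Q=\bigoplus_i\m_i(I_i)$. It is monic, and the preimage of $Q_j=\bigoplus_{i\ge j}I_i$ in $Y_1$ is exactly $Y_j$. So its cokernel lies in $\cS$, and it splits if $Y$ is injective. This proves $(i)$, and $(ii)$ is dual. $\s$

\subsection{} Let $\omod$ and $\umod$ be the quotients of $A$-mod by the maps factoring through injective and through projective modules, respectively. A chain $U\in\Mor(A)$ has images $\overline U\in\Mor(\omod)$ and $\underline U\in\Mor(\umod)$.

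We recall the construction $\Mimo$ of \cite{RS} and \cite{Z}. Given $U\in\Mor(A)$, extend an injective envelope $\Ker\phi_i\to I_i$ to a map $e_i:U_{i+1}\to I_i$, for $1\le i<n$. Put $J_i=I_i\oplus\cdots\oplus I_{n-1}$, and $J_i=0$ for $i\ge n$. Then $\Mimo U\in\cS$ has the branches $U_i\oplus J_i$ and the maps
$$U_{i+1}\oplus J_{i+1}\longrightarrow U_i\oplus I_i\oplus J_{i+1},\qquad (u,x)\mapsto(\phi_iu,\ e_iu,\ x).$$
The projection $p:\Mimo U\to U$ induces an isomorphism $\overline{\Mimo U}\cong\overline U$. The dual construction is denoted by $\Mepi U\in\cF$.

Call an object of $\cS$ {\it reduced} if it has no nonzero direct summand that is injective in $\cS$.

\begin{lem}
$(i)$ The functor $\cS\to\Mor(\omod)$, $Y\mapsto\overline Y$, is full.

$(ii)$ If no branch of $U\in\Mor(A)$ has a nonzero injective summand, then $\Mimo U$ is reduced.

$(iii)$ The assignment $Y\mapsto\overline Y$ is a bijection from the isomorphism classes of reduced objects of $\cS$ to the isomorphism classes of objects of $\Mor(\omod)$. Under it, indecomposable objects correspond to indecomposable objects.

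Dual statements hold for $\cF$, $\Mepi$ and $\Mor(\umod)$.
\end{lem}

\noindent{\bf Proof.} $(i)$ Represent a morphism $\overline Y\to\overline Z$ by maps $f_i:Y_i\to Z_i$. The difference $f_i|_{Y_{i+1}}-f_{i+1}:Y_{i+1}\to Z_i$ factors through an injective module, so it extends to a map $Y_i\to Z_i$ factoring through the same module. Subtract this extension from $f_i$. Doing so for $i=n-1,\dots,1$ in turn makes all squares commute.

$(ii)$ Suppose that $\m_i(I)$, with $I$ injective, is a summand of $Z=\Mimo U$. Then $I\cap Z_{i+1}=0$ in $Z_i=U_i\oplus J_i$. If $i<n$, then $Z_{i+1}$ contains the essential submodule $\Ker\phi_i\oplus J_{i+1}$ of $J_i$, and therefore $I\cap J_i=0$. This also holds for $i=n$, as $J_n=0$. Thus $I$ embeds in $U_i$, and $I=0$.

$(iii)$ Every object of $\Mor(\omod)$ is isomorphic to some $\overline U$ with $U$ as in $(ii)$, which gives surjectivity. Let $Y$ be indecomposable and not injective. By $(i)$ and Lemma 1.1, $\End\overline Y$ is a nonzero quotient of the local ring $\End Y$. So it is local, and an endomorphism of $Y$ is invertible as soon as its image is. If $Z$ is another such object and $\overline Y\cong\overline Z$, we lift an isomorphism and its inverse by $(i)$. Both composites of the lifts are invertible, so $Y\cong Z$. The assertion now follows from the uniqueness of decompositions into objects with local endomorphism rings. $\s$

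\section{\bf The Auslander-Reiten sequences of $\cS_n(A)$}

We first construct the embedding announced in the introduction, and then read off the Auslander-Reiten sequences from it.

\subsection{} We quote the following form of Auslander-Reiten duality (\cite{AR}; see also \cite[IV.1]{ARS} and \cite{Kr}). The functor $\tau=D{\rm Tr}:\umod\to\omod$ is an equivalence with quasi-inverse $\tau^-={\rm Tr}D$, and there is an isomorphism
\begin{equation}\tag{2.1}
\Ext^1_A(M,N)\cong D\,\overline{\Hom}_A(N,\tau M),
\end{equation}
natural in $M$ and in $N$. Applied to branches, $\tau$ gives an equivalence $\Mor(\umod)\to\Mor(\omod)$. Below, $\Ext^1$ without a subscript is taken in $\Mor(A)$.

\begin{lem}
Let $X\in\cS$ and $C=\Cok X$. There is a monomorphism
$$\alpha_Y:\ D\Hom(\overline Y,\tau\underline C)\longrightarrow\Ext^1(X,Y),$$
natural in $Y\in\cS$.
\end{lem}

\noindent{\bf Proof.} Write $\pi_i:C_{i+1}\to C_i$ and $\psi_i:Y_{i+1}\to Y_i$ for the maps of the two chains. Take a projective resolution $P_\bullet$ of $X$ by direct sums of objects $\m_j(P)$ with $P$ projective. Its syzygies lie in $\cS$, so the $i$-th branch of $\Cok P_\bullet$ is a projective resolution of $C_i$. Hence (1.1) gives
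\begin{equation}\tag{2.2}
\Ext^1(X,\m_i(M))\cong\Ext^1_A(C_i,M),
\end{equation}
naturally in $M$, and the inclusion $\iota_i:\m_i(M)\to\m_{i+1}(M)$ induces $\pi_i^*$ on the right side.

The {\it standard resolution} of $Y$ is the sequence
$$0\longrightarrow\bigoplus_{i=1}^{n-1}\m_i(Y_{i+1})\stackrel{\partial}{\longrightarrow}\bigoplus_{i=1}^{n}\m_i(Y_i)\longrightarrow Y\longrightarrow0,$$
where $\partial$ is $\m_i(\psi_i)-\iota_i$ on the $i$-th summand. It is natural in $Y$. It is exact, because in the $j$-th branch the second map is the sum $Y_j\oplus\cdots\oplus Y_n\to Y_j$, and the first is
$$(y_{j+1},\dots,y_n)\mapsto(y_{j+1},\ y_{j+2}-y_{j+1},\ \dots,\ y_n-y_{n-1},\ -y_n).$$
Applying $\Ext^1(X,-)$ and (2.2), we obtain an exact sequence
$$\bigoplus_{i=1}^{n-1}\Ext^1_A(C_i,Y_{i+1})\stackrel{d}{\longrightarrow}\bigoplus_{i=1}^{n}\Ext^1_A(C_i,Y_i)\longrightarrow\Ext^1(X,Y),$$
where $d$ is $\psi_{i*}-\pi_i^*$ on the $i$-th summand. By (2.1), $d$ is the dual of
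$$\delta:\ \bigoplus_{i=1}^{n}\overline{\Hom}_A(Y_i,\tau C_i)\longrightarrow\bigoplus_{i=1}^{n-1}\overline{\Hom}_A(Y_{i+1},\tau C_i),\quad (f_i)\mapsto\big(f_i\overline{\psi_i}-\tau(\underline{\pi_i})f_{i+1}\big).$$
The kernel of $\delta$ is $\Hom(\overline Y,\tau\underline C)$, by the definition of a morphism of chains. Thus $D\Hom(\overline Y,\tau\underline C)\cong\Coker d$, and this embeds in $\Ext^1(X,Y)$. Every step is natural in $Y$. $\s$

\subsection{} A nonsplit exact sequence $0\to Z\stackrel{u}{\to}E\stackrel{v}{\to}X\to0$ in $\cS$ is an {\it Auslander-Reiten sequence} if every morphism $Z\to Y$ in $\cS$ other than a split monomorphism factors through $u$, and every morphism $Y\to X$ in $\cS$ other than a split epimorphism factors through $v$. Either end term determines it up to isomorphism, and one writes $Z=\tau_{\cS}X$ and $X=\tau_{\cS}^-Z$. These operations are extended additively, with $\tau_{\cS}$ zero on projective objects and $\tau_{\cS}^-$ zero on injective objects.

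For $U\in\Mor(A)$, let $\tau U$ denote any chain in $\Mor(A)$ with branches $\tau U_i$ and with $\overline{\tau U}\cong\tau\underline U$. The modules $\tau U_i$ have no nonzero injective summands. So by Lemma 1.2, $\Mimo\tau U$ is the unique reduced object with image $\tau\underline U$, whatever choices are made. The meaning of $\Mepi\tau^-U$ is dual.

\begin{thm}[Ringel-Schmidmeier for $n=2$, Xiong-Zhang-Zhang]
Let $A$ be an Artin algebra. In $\cS_n(A)$, every indecomposable nonprojective object ends an Auslander-Reiten sequence, and every indecomposable noninjective object starts one. For all $X\in\cS_n(A)$,

\vskip5pt

$(i)$ \ $\tau_{\cS}X\cong\Mimo\tau\Cok X$;

\vskip5pt

$(ii)$ \ $\tau_{\cS}^-X\cong\bKer\Mepi\tau^-X$.
\end{thm}

\noindent{\bf Proof.} Both $\Cok$ and $\tau$ are equivalences. So by Lemma 1.2 and its dual, the relation
\begin{equation}\tag{2.3}
\overline Z\cong\tau\,\underline{\Cok X}
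\end{equation}
is a bijection between the isomorphism classes of indecomposable nonprojective objects $X$ and of indecomposable noninjective objects $Z$ of $\cS$. Fix such a pair. Lemma 2.1 becomes a natural monomorphism
$$\alpha_Y:\ D\Hom(\overline Y,\overline Z)\longrightarrow\Ext^1(X,Y).$$
Choose a nonzero $\lambda\in D\End\overline Z$ that vanishes on the radical of $\End\overline Z$. Then $\eta=\alpha_Z(\lambda)$ is the class of a nonsplit sequence $0\to Z\stackrel{u}{\to}E\stackrel{v}{\to}X\to0$ in $\cS$. We show that it is an Auslander-Reiten sequence.

Suppose that $f:Z\to Y$ in $\cS$ is not a split monomorphism. Every morphism $\overline Y\to\overline Z$ has the form $\overline g$ by Lemma 1.2$(i)$, and $gf$ lies in the radical of the local ring $\End Z$. Hence $(f_*\lambda)(\overline g)=\lambda(\overline{gf})=0$. So $f_*\eta=\alpha_Y(f_*\lambda)=0$, that is, $f$ factors through $u$.

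The other property follows by the usual argument. Suppose that $g:Y\to X$ in $\cS$ does not factor through $v$. Then $g^*\eta$ is a nonsplit sequence in $\cS$, so its first map factors through $u$. The induced map $h:X\to Y$ on cokernels satisfies $h^*g^*\eta=\eta$. Thus $1-gh$ is not invertible. Since $\End X$ is local, $gh$ is invertible, and $g$ is a split epimorphism.

This proves both existence statements. By (2.3), additivity and Lemma 1.1, every $X\in\cS$ satisfies
$$\overline{\tau_{\cS}X}\cong\tau\,\underline{\Cok X},\qquad \underline{\Cok\tau_{\cS}^-X}\cong\tau^-\overline X.$$
Now $\tau_{\cS}X$ is reduced, and $\Cok\tau_{\cS}^-X$ has no nonzero projective summand in $\cF$. Lemma 1.2 and its dual give $(i)$ and $(ii)$. $\s$

\vskip10pt

Transporting the theorem along $\Cok$ gives the formulas $\tau_{\cF}C\cong\Cok\Mimo\tau C$ and $\tau_{\cF}^-C\cong\Mepi\tau^-\bKer C$ for $C\in\cF_n(A)$.

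\section{\bf Powers of the translation over selfinjective algebras}

From now on $A$ is selfinjective, so that $\omod=\umod$. By Lemma 1.1, the projective and the injective objects of $\cS$ are both the flags of projective modules. The Nakayama functor $\cN$ is an exact autoequivalence of $A$-mod. On $\umod$ it commutes with the syzygy equivalence $\Omega$, and $\tau\cong\cN\Omega^2$ as functors \cite[IV.3]{ARS}. All these functors act on $\Mor(\umod)$ through the branches. By the definition of $\Omega$ on morphisms, an exact sequence $0\to K\to P\to U\to0$ in $\Mor(A)$ in which $P$ has projective branches gives
\begin{equation}\tag{3.1}
\underline K\cong\Omega\underline U.
\end{equation}

\subsection{} The {\it rotation} of \cite{RS} and \cite{XZZ} is defined as follows. For $U\in\Mor(A)$, embed each branch into an injective module, and extend the maps of $U$ to obtain a monomorphism $h:U\to L$ of chains. The mapping cones
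$$V_i=\Coker(U_{i+1}\to U_1\oplus L_{i+1}),\qquad 1\le i\le n,$$
form a chain $V(U,h)$, with $V_n=U_1$. One puts $\Rot\underline U=\underline{V(U,h)}$. The next lemma shows that this is well defined on isomorphism classes.

\begin{lem}
If $Y\in\cS$ and $\underline Y\cong\underline U$, then $\underline{V(U,h)}\cong\underline{\Cok Y}$.
\end{lem}

\noindent{\bf Proof.} By Lemma 1.2, $Y$ is determined up to projective summands, and these do not affect $\underline{\Cok Y}$. So we may take $Y=\Mimo U$, with projection $p$. Embed $Y$ into a chain of injective modules by $h':Y\to L'$. Form $W=V(Y,h'')$ with $h''=(hp,h'):Y\to L\oplus L'$. The maps $(y,a,b)\mapsto(py,a)$ and $(y,a,b)\mapsto y$ induce epimorphisms
$$V(U,h)\longleftarrow W\longrightarrow\Cok Y.$$
By the Snake Lemma, their kernels in the $i$-th branch are $(J_1\oplus L'_{i+1})/J_{i+1}$ and $L_{i+1}\oplus L'_{i+1}$, with $J_i$ as in 1.2. These modules are injective, so both maps become isomorphisms in $\Mor(\umod)$. $\s$

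\begin{lem}
On isomorphism classes, $\Rot$ commutes with $\cN$ and $\Omega$, and hence with $\tau$.
\end{lem}

\noindent{\bf Proof.} By Lemma 1.2 it suffices to consider $\underline Y$ with $Y\in\cS$, and then $\Rot\underline Y\cong\underline{\Cok Y}$. The exact functor $\cN$ preserves $\cS$ and commutes with $\Cok$. For $\Omega$, take an exact sequence $0\to K\to P\to Y\to0$ in $\cS$ with $P$ projective, and apply (3.1) to it and to its image under $\Cok$. $\s$

\subsection{} We compute $\Rot^{n+1}$ by taking preimages under projective covers. The array that arises is a version of the familiar mesh of type $\mathbb A_n$. See \cite{GS} for this picture in stable homotopy theories, and \cite{BM} for a treatment of the periodicity through $N$-complexes.

\begin{lem}
For $X\in\cS$ we have $\Rot^{n+1}\underline X\cong\Omega^{-(n-1)}\underline X$.
\end{lem}

\noindent{\bf Proof.} Put $N=n+1$. We define modules $M(a,b)$ for $1\le a\le b\le a+N$, such that each column $M(-,b)$ is a descending flag ending in $M(b,b)=0$. For $b\le N$ let $M(a,b)=X_a/X_b$. Given the column $b\ge N$, take a projective cover $\varepsilon$ of $M(b-n,b)$, and put
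$$M(a,b+1)=\varepsilon^{-1}M(a,b)\quad(b-n\le a\le b),\qquad M(b+1,b+1)=0.$$
Thus every $M(a,a+N)$ is projective. Whenever both modules are defined, there is an epimorphism $M(a,b+1)\to M(a,b)$, under which the preimage of $M(a',b)$ is $M(a',b+1)$ for $a\le a'\le b$. Taking successive preimages of $M(b,b)=0$ gives exact sequences
\begin{equation}\tag{3.2}
0\to M(b,c)\to M(a,c)\to M(a,b)\to0\qquad(a\le b\le c\le a+N).
\end{equation}
The inclusions and epimorphisms of the array commute, so (3.2) is natural in $(a,b,c)$.

For $j\ge0$ define chains $X^j\in\cS$ and $C^j\in\cF$ by
$$X^j_i=M(j+i,\ j+N),\qquad C^j_i=M(j+1,\ j+1+i)\qquad(1\le i\le n).$$
Then $X^0=X$. We use (3.2) three times, with $i$ running from $1$ to $n$. In the last two cases the middle terms are projective, so (3.1) applies.
$$\begin{array}{lcl}
(a,b,c)=(j+1,\ j+1+i,\ j+N) & \mbox{gives} & C^j\cong\Cok X^j;\\[0.4em]
(a,b,c)=(j+1,\ j+1+i,\ j+1+N) & \mbox{gives} & \underline{X^{j+1}}\cong\Omega\,\underline{C^j};\\[0.4em]
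(a,b,c)=(i,\ N,\ i+N) & \mbox{gives} & \underline{C^n}\cong\Omega\,\underline X.
\end{array}$$
By Lemma 3.1, the first two lines give $\underline{X^{j+1}}\cong\Omega\Rot\underline{X^j}$. With Lemma 3.2 we conclude that
$\Omega\underline X\cong\underline{C^n}\cong\Rot\underline{X^n}\cong\Omega^n\Rot^{n+1}\underline X$. $\s$

\subsection{} Let $\tau^r\Omega^{-t}X$ denote any chain in $\Mor(A)$ that represents $\tau^r\Omega^{-t}\underline X$ and whose branches have no nonzero injective summands.

\begin{thm}
Let $A$ be selfinjective, $X\in\cS_n(A)$, and $j,s\ge1$. Then

\vskip5pt

$(i)$ \ $\underline{\tau_{\cS}^jX}\cong\tau^j\Rot^j\underline X$;

\vskip5pt

$(ii)$ \ $\underline{\tau_{\cS}^{s(n+1)}X}\cong\tau^{s(n+1)}\Omega^{-s(n-1)}\underline X$;

\vskip5pt

$(iii)$ \ $\tau_{\cS}^{s(n+1)}X\cong\Mimo\tau^{s(n+1)}\Omega^{-s(n-1)}X$ in $\cS_n(A)$.
\end{thm}

\noindent{\bf Proof.} Theorem 2.2 and Lemma 3.1 give $(i)$ for $j=1$, and Lemma 3.2 allows us to iterate. Then $(ii)$ follows from Lemma 3.3. Both sides of $(iii)$ are reduced, so Lemma 1.2 deduces $(iii)$ from $(ii)$. $\s$

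\subsection{} Let $k$ be a field, $m\ge1$ and $t\ge2$. The selfinjective Nakayama algebra $\Lambda(m,t)$ is the path algebra over $k$ of an oriented cycle with $m$ vertices, modulo the paths of length $t$. Its modules are the $\mathbb Z/m$-graded modules over $B=k[x]/(x^t)$, where $\deg x=1$. Let $\langle r\rangle$ be the functor raising degrees by $r$. The periodic bimodule resolution of $B$ gives a natural exact sequence
$$0\to M\langle t\rangle\to(B\otimes_kM)\langle1\rangle\xrightarrow{\,x\otimes1-1\otimes x\,}B\otimes_kM\to M\to0.$$
Also $DB\cong B\langle1-t\rangle$ as graded bimodules, so $\cN\cong\langle1-t\rangle$. Hence on the stable category there are isomorphisms of functors
\begin{equation}\tag{3.3}
\Omega^2\cong\langle t\rangle,\qquad \tau\cong\langle1\rangle,\qquad \langle m\rangle={\rm id}.
\end{equation}
Theorem 3.4$(ii)$ with $s=m$ or $s=2m$, together with Lemma 1.2, now gives the following.

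\begin{cor}
Let $X\in\cS_n(\Lambda(m,t))$ be indecomposable and nonprojective. Then $\tau_{\cS}^{2m(n+1)}X\cong X$. If $n$ is odd, then already $\tau_{\cS}^{m(n+1)}X\cong X$.
\end{cor}

\section{\bf Powers of the Serre functor}

Here $A$ is selfinjective and finite-dimensional over a field.

\subsection{} We saw in Section 1 that $\cS$ has enough projective and enough injective objects, and in Section 3 that these coincide. So $\cS$ is a Frobenius category. Its stable category $\underline{\cS}$ is Hom-finite, Krull-Schmidt and triangulated with suspension $\Omega_{\cS}^{-1}$, and the sequences of Theorem 2.2 induce Auslander-Reiten triangles in it \cite{H}. By I. Reiten and M. Van den Bergh \cite[Proposition I.2.3, Theorem I.2.4]{RV}, such a category has a Serre functor $F_{\cS}$, and $F_{\cS}X\cong\Omega_{\cS}^{-1}\tau_{\cS}X$ for every object $X$.

\begin{thm}
For $X\in\underline{\cS}$ and $s\ge1$, there is an isomorphism in $\underline{\cS}$
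$$F_{\cS}^{s(n+1)}X\cong\Mimo\tau^{s(n+1)}\Omega^{-2sn}X.$$
In particular, $F_{\cS}^{s(n+1)}X\cong X$ whenever $\tau^{s(n+1)}\Omega^{-2sn}$ is isomorphic to the identity functor of $\umod$.
\end{thm}

\noindent{\bf Proof.} By Lemma 1.2, two objects are isomorphic in $\underline{\cS}$ if and only if their images in $\Mor(\umod)$ are. By (3.1), $\underline{\Omega_{\cS}^{-1}X}\cong\Omega^{-1}\underline X$. So $\underline{F_{\cS}X}\cong\Omega^{-1}\tau\Rot\underline X$ by Theorem 3.4$(i)$. Lemmas 3.2 and 3.3 give
$$\underline{F_{\cS}^{s(n+1)}X}\cong\tau^{s(n+1)}\Omega^{-s(n+1)-s(n-1)}\underline X=\tau^{s(n+1)}\Omega^{-2sn}\underline X,$$
as required. $\s$

\vskip10pt

The periodicity clause of \cite[Theorem 4.3]{XZZ} assumes that $\tau$ and $\Omega$ are periodic on modules. Since the maps in a chain must be controlled too, we have assumed an isomorphism of functors, and we make no claim under the weaker assumption.

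\subsection{} For $\Lambda(m,t)$, (3.3) gives $\tau^{s(n+1)}\Omega^{-2sn}\cong\langle s(n+1-nt)\rangle$. Theorem 4.1 therefore yields the following.

\begin{cor}
Let $X\in\underline{\cS_n(\Lambda(m,t))}$. If $s\ge1$ and $m$ divides $s(n+1-nt)$, then $F_{\cS}^{s(n+1)}X\cong X$.
\end{cor}

This covers $s=m/\gcd(m,n-1)$ for $t=2$ and $s=m/\gcd(m,t,n+1)$ for $t\ge3$, which are the two cases of \cite[Corollary 4.4]{XZZ}.

\end{document}
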